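\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate,mathrsfs}

\title{Short Proofs for Mixing Circular Colourings and Extending Circular Precolourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thm:colintro}{Theorem~\ref{thm:col}}
\newtheorem*{thm:extintro}{Theorem~\ref{thm:ext}}

\begin{document}
\maketitle

\begin{abstract}
Brewster and Noel proved that a graph $G$ is $(k,q)$-mixing whenever $k/q\geq 2col(G)$. They also proved an Albertson-type extension theorem for precolourings of circular cliques. We give short, self-contained proofs of both results.

The first follows from one extremal choice and one greedy colouring. For the second, we show that two passes through the vertices turn any $(k,q)$-colouring of a graph of order at most $2k/q-1$ into a rotated classical colouring. This replaces the dismantling and Farey-sequence arguments of the original proof, and gives an explicit distance in the extension theorem.
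\end{abstract}

\section{Introduction}

Given a colouring of a graph, a \emph{recolouring step} changes the colour of one vertex and keeps the colouring proper. The \emph{mixing problem} asks whether such steps lead from every colouring to every other. We consider this problem for circular colourings, along with its application to precolouring extension.

All graphs are finite and simple. For positive integers $k\geq 2q$, the \emph{circular clique} $G_{k,q}$ has vertices $0,1,\dots,k-1$, where $i$ and $j$ are adjacent if $q\leq|i-j|\leq k-q$. A \emph{$(k,q)$-colouring} of $G$ is a homomorphism $G\to G_{k,q}$. An \emph{$m$-colouring} is a proper colouring with colours from $\{0,\dots,m-1\}$.

The \emph{colour graph} $\mathscr{C}_{k,q}(G)$ has the $(k,q)$-colourings of $G$ as vertices, two being adjacent when they differ at exactly one vertex. We write $f\approx g$ when $f$ and $g$ lie in the same component, and call $G$ \emph{$(k,q)$-mixing} when there is exactly one component. The term \emph{$m$-mixing} is defined in the same way. Note that $f\mapsto a+f$, with addition modulo $k$, is an automorphism of $\mathscr{C}_{k,q}(G)$ for every constant $a$. We call it a \emph{rotation}.

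The \emph{mixing threshold} $\mathfrak{M}(G)$ is the least integer $r\geq\chi(G)$ such that $G$ is $m$-mixing for all $m\geq r$. The \emph{circular mixing threshold} $\mathfrak{M}_c(G)$ is the infimum of those $r$ such that $G$ is $(k,q)$-mixing whenever $k/q\geq r$. The \emph{colouring number} $col(G)$ is the least integer for which $V(G)$ can be ordered so that each vertex has fewer than $col(G)$ earlier neighbours.

The bound $\mathfrak{M}(G)\leq col(G)+1$ is due to Cereceda, van den Heuvel and Johnson~\cite{CHJ}; see also~\cite{DFFV}. Brewster and Noel~\cite{BN} found its circular analogue. Their motivation was a conjecture of Albertson and West~\cite{AW} on extending precolourings of circular cliques that lie far apart. Having disproved the conjecture in~\cite{BN12}, they showed in~\cite{BN} that extension is possible when enough colours are allowed. Later work on circular recolouring~\cite{BMMN,BM} deals with complexity and with the range $k/q<4$. We know of no proofs of the two theorems below besides those in~\cite{BN}, whose results we cite by their arXiv numbering.

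\subsection*{Our Results}

We reprove the two principal theorems of~\cite{BN}, numbered 2.2 and 6.9 there. Section~\ref{sec:col} treats the first.

\begin{thm:colintro}
If $k>(2q-1)\,col(G)$, then $G$ is $(k,q)$-mixing. In particular, $G$ is $(k,q)$-mixing whenever $k/q\geq2col(G)$, and so $\mathfrak{M}_c(G)\leq 2col(G)$.
\end{thm:colintro}

The proof in~\cite{BN} is an induction on the number of vertices, inside which a second induction lifts a recolouring sequence from $G-v$ to $G$. Ours is a single paragraph and lifts nothing. The greater saving is in the second theorem, which we prove in Section~\ref{sec:ext}.

\begin{thm:extintro}
Let $k\geq 2q$ with $\gcd(k,q)=1$, and let
\[\frac{k'}{q'}\geq\max\left\{\frac{k+1}{2},\left\lceil\frac kq\right\rceil+1\right\}.\]
There is an integer $d$ with the following property. If $X$ is $(k,q)$-colourable and $X_1,\dots,X_t$ are copies of $G_{k,q}$ in $X$ at pairwise distance at least $d$, then any homomorphisms $f_i:X_i\to G_{k',q'}$ have a common extension to a $(k',q')$-colouring of $X$.
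\end{thm:extintro}

The difficulty is to show that $G_{k,q}$ is $(k',q')$-mixing. In~\cite{BN} this rests on the dismantling of homomorphism graphs, the dismantling of a vertex-deleted circular clique to its Farey parent, an induction on $\gcd(k',q')$ and an induction on $q'$. A case analysis then combines classical mixing bounds from~\cite{CHJ} and~\cite{BN12}.

In Section~\ref{sec:round} we replace the dismantling and both inductions by an explicit recolouring. The main idea is to list the vertices by colour, starting after the largest gap, and to cap the colour of the $i$th vertex at $i/2$ times the required separation. This leaves enough room to round all the colours. A direct argument, Lemma~\ref{lem:clique}, then replaces the two classical bounds. The passage from mixing to extension is the same as in~\cite{BN}, and we include it in full. Our proofs use no outside results.

In the last section we extract a value of $d$ which does not depend on $(k',q')$, and pose a question.

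\section{The colouring number}
\label{sec:col}

Recursions which recolour one vertex of a degeneracy ordering while fixing all earlier vertices are familiar for classical colourings; see, for example, Eiben and Feghali~\cite{EF}. The argument below also fixes an initial segment, but a greedy colouring spares us from following any recolouring sequence.

\begin{thm}\label{thm:col}
If $k>(2q-1)\,col(G)$, then $G$ is $(k,q)$-mixing. In particular, $G$ is $(k,q)$-mixing whenever $k/q\geq2col(G)$, and so $\mathfrak{M}_c(G)\leq 2col(G)$.
\end{thm}

\begin{proof}
Each colour is non-adjacent to $2q-1$ colours, itself included, so any $col(G)$ colours have a common neighbour in $G_{k,q}$. Order the vertices $v_1,\dots,v_n$ so that each has fewer than $col(G)$ earlier neighbours; then $G$ can be $(k,q)$-coloured greedily. If $G$ is not mixing, choose $f\not\approx g$ so that the first vertex $v_i$ at which they differ is as late as possible. Let $f'=f$ and $g'=g$ on $v_1,\dots,v_i$. For $j=i+1,\dots,n$ in turn, let $f'(v_j)=g'(v_j)$ be a colour adjacent to all the colours that $f'$ and $g'$ give to the earlier neighbours of $v_j$. There are at most $col(G)$ of these, since $f'$ and $g'$ differ only at $v_i$. The resulting colourings $f'$ and $g'$ are adjacent, while $f\approx f'$ and $g'\approx g$ by the choice of $i$. Hence $f\approx g$, a contradiction.
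\end{proof}

\section{Rounding circular colourings}
\label{sec:round}

In this section we reduce circular mixing to classical mixing for graphs with few vertices.

\begin{thm}\label{thm:round}
Let $G$ have $n$ vertices, and suppose that $k/q\geq(n+1)/2$ and $k/q>\chi(G)$. If $G$ is $\lfloor k/q\rfloor$-mixing, then $G$ is $(k,q)$-mixing.
\end{thm}

Every recolouring in the proof is an instance of the following observation, in which colours are compared as integers in $\{0,\dots,k-1\}$. Shifting colours one vertex at a time in a suitable order is a device also used in~\cite{BN} and~\cite{BMMN}.

\begin{lem}\label{lem:lower}
Let $f$ be a $(k,q)$-colouring of $G$ with largest colour $M$. Let $g$ be an integer-valued function on $V(G)$ such that $0\leq g\leq f$ and
\begin{enumerate}[(a)]
\item $g(v)-g(u)\geq q$ for every edge $uv$ with $f(u)<f(v)$;
\item $M-g(u)\leq k-q$ whenever $g(u)\neq f(u)$.
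\end{enumerate}
Then $g$ is a $(k,q)$-colouring and $f\approx g$.
\end{lem}

\begin{proof}
Change $f(v)$ to $g(v)$ one vertex at a time, in non-decreasing order of $f(v)$. An edge $uv$ with $f(u)<f(v)$ first receives the colours $g(u),f(v)$ and then the colours $g(u),g(v)$. Both pairs are adjacent, because
\[q\leq g(v)-g(u)\leq f(v)-g(u)\leq k-q.\]
The last inequality follows from (b) if $g(u)\neq f(u)$, and otherwise holds because $f$ is a $(k,q)$-colouring.
\end{proof}

Observe that (b) is automatic when $M\leq k-q$. In that case we may apply the usual rounding map from circular to classical colourings (cf.~\cite{Vince,BH}). The first pass in the next proof brings about this situation.

\begin{lem}\label{lem:round}
Let $G$ have $n$ vertices, where $k/q\geq(n+1)/2$. For every $(k,q)$-colouring $f$ of $G$, there are a constant $a$ and a $\lfloor k/q\rfloor$-colouring $h$ of $G$ such that $f\approx a+qh$.
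\end{lem}

\begin{proof}
List the vertices in the cyclic order of their colours, breaking ties arbitrarily. The $n$ gaps between consecutive vertices sum to $k$, so the largest has length $w\geq k/n>q/2$. A rotation affects only the constant $a$, so we may assume that
\[0=f(v_0)\leq f(v_1)\leq\dots\leq f(v_{n-1})=k-w.\]

If $w<q$, then no $v_i$ is adjacent to $v_{i+1}$. In this case, apply Lemma~\ref{lem:lower} with
\[g(v_i)=\min\{f(v_i),\lfloor iq/2\rfloor\}.\]
Condition (a) holds because an edge $v_iv_j$ with $i<j$ has $j\geq i+2$, so both terms of the minimum grow by at least $q$ from $i$ to $j$. For (b), the vertex $v_0$ keeps its colour, and so every changed colour is at least $\lfloor q/2\rfloor\geq q-w=M-(k-q)$. All the colours of $g$ are at most $(n-1)q/2\leq k-q$, and we replace $f$ by $g$.

Thus, whether or not $w<q$, we may assume that $f\leq k-q$. Put $h=\lfloor f/q\rfloor$. Colours which differ by at least $q$ give different values of $h$, so $h$ is a $\lfloor k/q\rfloor$-colouring, and $f\approx qh$ by Lemma~\ref{lem:lower}.
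\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $m=\lfloor k/q\rfloor$. For fixed $a$, the colours $a,a+q,\dots,a+(m-1)q$ form a clique in $G_{k,q}$. As $G$ is $m$-mixing, the colourings $a+qh$, where $h$ is an $m$-colouring, all lie in one component $C_a$ of $\mathscr{C}_{k,q}(G)$. By Lemma~\ref{lem:round}, there are no components other than the $C_a$.

Now let $h$ be a $\chi(G)$-colouring. Since $k>\chi(G)q$, we have $1+qh\leq k-q$, and so $1+qh\approx qh$ by Lemma~\ref{lem:lower}. Rotating by $a$ gives $C_{a+1}=C_a$ for every $a$.
\end{proof}

Any ratio $k/q$ which exceeds both $(n+1)/2$ and $\mathfrak{M}(G)$ satisfies the hypotheses of Theorem~\ref{thm:round}. So we recover another result of~\cite{BN}.

\begin{cor}[{Brewster and Noel~\cite[Theorem 4.12]{BN}}]
Every graph $G$ satisfies $\mathfrak{M}_c(G)\leq\max\left\{(|V(G)|+1)/2,\ \mathfrak{M}(G)\right\}$.
\end{cor}

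\section{Extending precolourings}
\label{sec:ext}

To apply Theorem~\ref{thm:round}, we need to know that circular cliques are mixing in the classical sense. The next lemma is a variant of a result of~\cite{BN12}, quoted in~\cite[Lemma 6.6]{BN}, which assumes $k\geq3q-2$ in place of $k<3m$. We claim no novelty for the method, whose last step is the standard renaming of colour classes through a spare colour (see~\cite{BB}).

\begin{lem}\label{lem:clique}
If $m>\lceil k/q\rceil$ and $k<3m$, then $G_{k,q}$ is $m$-mixing.
\end{lem}

\begin{proof}
Let $c=\lceil k/q\rceil$ and $h(i)=\lfloor i/q\rfloor$. Then $h$ is a $c$-colouring of $G_{k,q}$, and we call its colour classes $B_0,\dots,B_{c-1}$ \emph{blocks}. We show that every $m$-colouring can be recoloured to $h$.

Call $v$ a \emph{leader} of an $m$-colouring if none of $v-1,\dots,v-q+1$ (modulo $k$) has the colour of $v$. Suppose that $0$ is a leader of $f$. For vertices $b$ and $j$ we then have
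\begin{equation}\label{eq:leader}
f(b)\neq f(j)\quad\text{whenever } q\mid b \text{ and } j\geq b+q.
\end{equation}
Indeed, either $bj$ is an edge, or $j-b>k-q$. The latter forces $b=0$ and $j>k-q$, where the definition of a leader applies.

To \emph{sweep from $0$}, give $i$ the colour $f(qh(i))$ for $i=1,\dots,k-1$ in turn. If $ij$ is an edge with $i<j$, then $j\geq qh(j)\geq qh(i)+q$. By~\eqref{eq:leader}, the new colour of $i$ differs from both the old and the new colour of $j$, so every step is proper. By~\eqref{eq:leader} again, the colour classes after the sweep are the blocks. By symmetry we can sweep from any leader, after which only $c<m$ colours are in use.

Now take any $m$-colouring. If it uses all $m$ colours, then some colour class has one or two vertices, as $k<3m$. This class contains a leader, since two vertices each at most $q-1$ steps behind the other would give $k\leq2q-2$. Sweeping from this leader frees a colour. We may therefore assume that some colour is unused. Give it to $0$, which makes $0$ a leader, and sweep from $0$. Finally, for $s=0,\dots,c-1$ in turn, move the block of colour $s$ (if any) to an unused colour, and then give $B_s$ the colour $s$. This produces $h$.
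\end{proof}

We also need the well-known fact that $G_{k,q}$ is a core when $\gcd(k,q)=1$ (see~\cite{BH}). For completeness we give a counting proof, which begins with Katona's circle argument~\cite{Katona}.

\begin{lem}\label{lem:core}
If $\gcd(k,q)=1$, then every homomorphism $\gamma:G_{k,q}\to G_{k,q}$ is an automorphism.
\end{lem}

\begin{proof}
Work modulo $k$. The non-neighbours of $0$, other than $0$ itself, are covered by the $q-1$ edges $\{j,j-q\}$ with $1\leq j<q$. By symmetry, every independent set thus has at most $q$ vertices. Put $a_i=|\gamma^{-1}(i)|$. Each of the $k$ sums $a_i+\dots+a_{i+q-1}$ is the size of an independent set, and these sums total $kq$, so all of them equal $q$. Hence $a_i=a_{i+q}$ for all $i$, and coprimality gives $a_i=1$ for all $i$. A bijective homomorphism of a finite graph to itself is an automorphism.
\end{proof}

We can now prove the extension theorem. The second half of the proof spreads a recolouring sequence over the distance layers around each $X_i$. This is the method of~\cite[Lemma 6.4 and Theorem 6.5]{BN}, which in turn follows~\cite{AW}.

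\begin{thm}\label{thm:ext}
Let $k\geq 2q$ with $\gcd(k,q)=1$, and let
\[\frac{k'}{q'}\geq\max\left\{\frac{k+1}{2},\left\lceil\frac kq\right\rceil+1\right\}.\]
There is an integer $d$ with the following property. If $X$ is $(k,q)$-colourable and $X_1,\dots,X_t$ are copies of $G_{k,q}$ in $X$ at pairwise distance at least $d$, then any homomorphisms $f_i:X_i\to G_{k',q'}$ have a common extension to a $(k',q')$-colouring of $X$.
\end{thm}

\begin{proof}
Let $G=G_{k,q}$ and $m=\lfloor k'/q'\rfloor$. Then $m>\lceil k/q\rceil\geq\chi(G)$. Also $m>(k-1)/2$, so $k\leq2m$. Hence $G$ is $m$-mixing by Lemma~\ref{lem:clique}, and $(k',q')$-mixing by Theorem~\ref{thm:round}. Fix a $(k',q')$-colouring $g$ of $G$, and choose $D$ so that every other one is within $D$ steps of $g$. Put $d=2D+1$.

Let $\gamma:X\to G$ be a homomorphism. By Lemma~\ref{lem:core}, its restriction $\gamma_i$ to $X_i$ is an isomorphism. For each $i$, choose $(k',q')$-colourings
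\[f_i\gamma_i^{-1}=g_i^{(0)},\ g_i^{(1)},\ \dots,\ g_i^{(D)}=g\]
of $G$, with consecutive terms differing on at most one vertex. If $x\in V(X)$ is at distance $s\leq D$ from some $X_i$, then $i$ is unique, and we put $g_x=g_i^{(s)}$. For all other $x$, put $g_x=g$. Define $f(x)=g_x(\gamma(x))$. This extends every $f_i$.

Let $xy$ be an edge of $X$. If one end is at distance less than $D$ from some $X_i$, then $g_x$ and $g_y$ are equal or consecutive terms of the $i$th sequence. Otherwise $g_x=g_y=g$. In either case $g_x$ and $g_y$ agree on at least one end of the edge $\gamma(x)\gamma(y)$. So $f(x)f(y)$ is the image of that edge under $g_x$ or under $g_y$, and is an edge of $G_{k',q'}$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:round} concerns individual pairs $(k,q)$, not the infimum $\mathfrak{M}_c$. This is why equality in the hypothesis of Theorem~\ref{thm:ext} needs no separate treatment. The term $(n+1)/2$ in Theorem~\ref{thm:round} cannot be lowered to $n/2$: as noted in~\cite[Section 4]{BN}, the graph $G_{19,7}$ has $\mathfrak{M}\leq7$, yet admits a $(19,2)$-colouring in which no vertex can change colour.

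Counting steps shows that, with $c=\lceil k/q\rceil$, one may take
\[d=2(c+8)k+1\]
in Theorem~\ref{thm:ext}, whatever the pair $(k',q')$. Starting from any $(k',q')$-colouring of $G_{k,q}$, Lemma~\ref{lem:round} takes at most $2k$ steps and Lemma~\ref{lem:clique} takes at most $2k+2cq\leq5k$. We arrive at $a+q'h$, where $h(i)=\lfloor i/q\rfloor$ and $0\leq a<k'$. Lemma~\ref{lem:lower} decreases $a$ by any amount up to $k'-cq'$ in at most $k$ steps. Since $k'-cq'\geq k'/(c+1)$, we reach $q'h$ after at most $c+1$ such passes. Thus $D=(c+8)k$ suffices for $g=q'h$.

\subsection{A question for future study}

For each $\Delta\geq2$, there are $\Delta$-regular graphs with $\mathfrak{M}_c$ arbitrarily close to $2\Delta$~\cite[Proposition 7.4]{BN}. These have colouring number $\Delta+1$, so the bound of Theorem~\ref{thm:col} could be improved by at most $2$.

\begin{ques}
Does every graph $G$ with an edge satisfy $\mathfrak{M}_c(G)\leq2col(G)-2$?
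\end{ques}

\end{document}
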